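# Shadow of the $5D$ charged rotating AdS black hole: exact shape and sharp size bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the three-dimensional shadow of the rotating generalization of the $5D$ Reissner–Nordström (RN) AdS black hole, the Chong–Cvetič–Lü–Pope solution. The charge, both spins, the cosmological constant $\Lambda<0$ and the inclination are arbitrary, and extremal black holes are included. We prove that the shadow is the intersection of an explicit one-parameter family of round caps on the observer's sky. We then compare it with the shadow of the RN AdS black hole of the same conserved mass and charge. For every observer at infinity the shadow radius is less than $\sqrt{3/2}$ times the static radius, and this constant is optimal. Averaged over observers, the shadow radius, its solid angle and the capture cross-section are strictly smaller than their static values unless both spins vanish. For $\Lambda=0$, or for spins of equal magnitude, the static radius is an upper bound for every observer. The bounds persist in a separable plasma.

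## 1. Introduction

A black hole in front of a luminous background casts a shadow, whose edge is formed by rays that spiral towards unstable photon orbits [1]. In five dimensions the sky is a three-sphere, so the shadow is a three-dimensional body [2, 3].

Mandal, Upadhyay, Myrzakulov and Yergaliyeva [4] studied the static RN AdS$_5$ black hole. They found a round shadow, examined graphically how its radius depends on the charge, $\Lambda$ and a plasma, and left the effect of spin as an open problem. The static case was revisited in [5].

With two spins, the shadow has been described parametrically, perturbatively or numerically. Gooding and Frolov [2] computed the Myers–Perry capture region to second order in the spins, and found numerically that its volume is largest without rotation. The Myers–Perry shadow is also studied in [3, 6], and its charged and AdS versions in [7, 8]. The rotating RN AdS$_5$ black hole was found by Chong, Cvetič, Lü and Pope (CCLP) [9]. Its Hamilton–Jacobi equation separates [10], and its shadow was drawn for an observer on an axis in [11]. Most recently, Sarıoğlu [12] parametrized the edge of the shadow by spherical photon orbits for the larger three-charge family.

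A separate line of work asks how large a shadow can be. Lü and Lyu [13] conjectured that Schwarzschild casts the largest shadow at given mass. Bounds of this kind have been proved for static black holes under energy conditions [14, 15], and rotating versions have been tested on examples [16]. We know of no proved bound for a rotating charged AdS$_5$ black hole in terms of its conserved charges. The goal of this paper is to find the CCLP shadow in closed form (Theorem 1) and to use it to prove sharp bounds of this type (Theorem 2 and its corollaries).

Sections 2 and 3 describe the solution and its horizons, and section 4 the photon motion. The shadow is constructed in section 5, and its size is bounded in section 6. Section 7 adds a plasma. Section 8 treats the cross-section that enters the energy emission rate, and section 9 concludes.

## 2. $5D$ charged rotating AdS black hole

We set Newton's constant and the AdS radius $\ell=\sqrt{-6/\Lambda}$ to one, and write $x=r^2$. In a frame that does not rotate at infinity, the CCLP metric is [9]

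$$
ds^2=d\bar s^2+\frac{\rho^2dx^2}{4X}+\frac{\rho^2d\vartheta^2}{\Delta}+\frac{2(m+abq)\rho^2-q^2}{\rho^4}\,\kappa^2-\frac{2q}{\rho^2}\,\kappa\,\nu ,\tag{2.1}
$$

where

$$
\begin{aligned}
d\bar s^2&=-\frac{(1+x)\Delta}{\Xi^2}dt^2+\frac{x+a^2}{\Xi_a}\sin^2\!\vartheta\,d\phi^2+\frac{x+b^2}{\Xi_b}\cos^2\!\vartheta\,d\psi^2,\\
\kappa&=\frac{\Delta\,dt}{\Xi^2}-\frac{a\sin^2\!\vartheta\,d\phi}{\Xi_a}-\frac{b\cos^2\!\vartheta\,d\psi}{\Xi_b},\qquad 
\nu=b\sin^2\!\vartheta\,d\phi+a\cos^2\!\vartheta\,d\psi,\\
X&=X_0-2mx+q^2+2abq,\qquad X_0=(x+a^2)(x+b^2)(1+x),\\
Y&=a^2\cos^2\!\vartheta+b^2\sin^2\!\vartheta,\qquad \rho^2=x+Y,\qquad \Delta=1-Y .
\end{aligned}
$$

Here $|a|,|b|<1$, $\Xi_a=1-a^2$, $\Xi_b=1-b^2$ and $\Xi=\sqrt{\Xi_a\Xi_b}$. The conserved mass and charge are [9] $M=3\pi m_0/4$ and $Q=\sqrt3\,\pi q_0/4$, with

$$
m_0=\frac{m(2\Xi_a+2\Xi_b-\Xi^2)+2abq(\Xi_a+\Xi_b)}{3\,\Xi^4},\qquad q_0=\frac{q}{\Xi^2}.\tag{2.2}
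$$

For $a=b=0$ we recover RN AdS$_5$, with metric function $1-2m/r^2+q^2/r^4+r^2$. Our $2m$ and $q^2$ are called $4M^2$ and $q^4$ in [4]. The static solution with the same $M$ and $Q$ as (2.1) has parameters $(m_0,q_0)$.

Define the angle $\theta$ by $\tan\theta=\sqrt{\Xi_b/\Xi_a}\,\tan\vartheta$, and put

$$
\Gamma(\theta)=\Xi^2/\Delta=\Xi_a\sin^2\theta+\Xi_b\cos^2\theta .\tag{2.3}
$$

At large $x$ the metric approaches $(x/\Gamma)(-dt^2+d\theta^2+\sin^2\!\theta\, d\phi^2+\cos^2\!\theta\, d\psi^2)+dx^2/4x^2$. Thus $\theta$ is the inclination on the round boundary sphere. We write $\langle\cdot\rangle$ for the average over this sphere, on which $\sin^2\theta$ is uniformly distributed.

## 3. Horizons

The horizon function is the cubic

$$
X=x^3+e_1x^2+e_2x+w^2,\qquad e_1=1+a^2+b^2,\quad e_2=a^2+b^2+a^2b^2-2m,\quad w=ab+q .
$$

Our only assumption is that $X$ has a positive root. The largest root $x_+$ is the event horizon.

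If $x_+$ is simple, the black hole is non-extremal. Since $X(0)\ge0$ and the roots sum to $-e_1<0$, the other two roots then satisfy $x_2<0\le x_1<x_+$.

A horizon forces

$$
m>|q| .\tag{3.1}
$$

Indeed, at $x=x_+$,

$$
2x(m\mp q)=X_0+q^2+2q(ab\mp x)\ \ge\ X_0-(ab\mp x)^2=x\big[x^2+(a^2+b^2)x+(a\pm b)^2+a^2b^2\big]>0 .
$$

## 4. Photon motion in a non-plasma medium

Let $E=-p_t$, $L_\phi=p_\phi$, $L_\psi=p_\psi$ and $\mathbf p=(L_\phi/\sin\theta,\ L_\psi/\cos\theta,\ p_\theta)$. Introduce

$$
\begin{aligned}
\mathcal E&=E-aL_\phi-bL_\psi,\qquad B=abE-bL_\phi-aL_\psi,\\
\mathcal F&=(a^2+b^2)E-a(1+b^2)L_\phi-b(1+a^2)L_\psi,\qquad P(x)=\mathcal Ex^2+\mathcal Fx+wB .
\end{aligned}
$$

In these variables the separation of [10] reads

$$
\rho^2g^{\mu\nu}p_\mu p_\nu=4Xp_x^2-\frac{P^2}{xX}+\frac{B^2}{x}+\mathcal C,\qquad \mathcal C=\mathcal E^2-\Gamma\,(E^2-\mathbf p^2),\tag{4.1}
$$

and $\mathcal C$ is the Carter constant.

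To check this form, put $\nu'=\nu-ab(1+x)\kappa/x$ and $P_0=P-qB$. The inverse $\bar g^{-1}$ of $d\bar s^2$ gives

$$
\bar g^{-1}(\kappa,\kappa)=-\frac{x\rho^2}{X_0},\quad \bar g^{-1}(\kappa,\nu')=0,\quad \bar g^{-1}(\nu',\nu')=\frac Yx,\quad \bar g^{-1}(\kappa,p)=\frac{P_0}{X_0},\quad \bar g^{-1}(\nu',p)=-\frac Bx .
$$

The $(\kappa,\nu')$ part of (2.1) is therefore $-X\kappa^2/(x\rho^2)+(x/Y)\big(\nu'-qY\kappa/(x\rho^2)\big)^2$. Inverting it adds $P_0^2/(xX_0)-P^2/(xX)$ to $\rho^2\bar g^{-1}(p,p)$. The function $\rho^2\bar g^{-1}(p,p)+P_0^2/(xX_0)-B^2/x$ has no poles in $x$, so it equals its limit at infinity, which is $\mathcal C-\Delta p_\vartheta^2$. This gives (4.1).

The radial equation for light is

$$
\Big(\frac{\rho^2}{2}\frac{dx}{d\lambda}\Big)^2=\mathcal R(x),\qquad \mathcal R=\frac{P^2-(B^2+x\,\mathcal C)X}{x},\tag{4.2}
$$

and $\mathcal R$ is a cubic polynomial in $x$.

We need two sign properties. With $\mathbf v=(a\sin\theta,\ b\cos\theta,\ 0)$ we have $\mathcal E=E-\mathbf v\cdot\mathbf p$ and $\Gamma=1-\mathbf v^2>0$. The reversed Cauchy–Schwarz inequality for the timelike vector $(1,\mathbf v)$ then gives $\mathcal C\ge0$.

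Hence (4.1) writes a nondegenerate quadratic form as $-P^2/(xX)$ plus a positive semidefinite form. A null covector with $P=0$ would lie in the kernel of both, and so would vanish. Consequently

$$
x>x_+\ \text{ and }\ \mathcal R(x)\ge0\quad\Longrightarrow\quad P(x)\ne0 .\tag{4.3}
$$

## 5. Constructing the black hole shadow

Consider a static observer at the boundary, at inclination $\theta$. An arriving ray is labelled by the unit vector

$$
(n_0,\mathbf n)\in S^3,\qquad \mathbf n=\mathbf p/E,\qquad n_0=\sqrt{1-\mathbf n^2}>0 .
$$

We normalize $E=1$. The shadow is the set of directions whose ray, traced backwards, never returns to the boundary.

The cubic $\mathcal R$ has leading coefficient $\Gamma n_0^2>0$, and $\mathcal R(x_+)\ge0$. If it is negative somewhere in $(x_+,\infty)$, its largest zero is simple and the ray turns back there. Otherwise the ray approaches the horizon or a spherical orbit. The shadow is thus given by the condition

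$$
\mathcal R(x)\ge0\quad\text{for all }x>x_+ .\tag{5.1}
$$

The usual procedure solves $\mathcal R=\mathcal R'=0$. We instead eliminate $x$ from (5.1) with the following inequality.

**Lemma.** *Let $W\ge0$, $d_1,d_2>0$ and $d(\chi)=d_1\cos^2\chi+d_2\sin^2\chi$. Then*

$$
W+\frac{Z_+^2}{\xi}\ \ge\ \frac{Z_1^2}{\xi+d_1}+\frac{Z_2^2}{\xi+d_2}\qquad\text{for all }\xi>0
$$

*if and only if $Z_1\cos\chi+Z_2\sin\chi-|Z_+|\le\sqrt{W\,d(\chi)}$ for all $\chi$.*

*Proof.* By Cauchy–Schwarz, the right side equals $\max_\chi\,(Z_1\cos\chi+Z_2\sin\chi)^2/(\xi+d(\chi))$. The first condition therefore says that $(Z_1\cos\chi+Z_2\sin\chi)^2\le(\xi+d)(W+Z_+^2/\xi)$ for all $\chi$ and $\xi$. The infimum of the last product over $\xi>0$ is $(|Z_+|+\sqrt{Wd})^2$. ∎

For a real parameter $u$ define

$$
\begin{aligned}
A(u)&=\Xi^2-(u+ab)^2,\\
c_\phi(u)&=au^2+2bu+a(1-a^2+b^2),\\
c_\psi(u)&=bu^2+2au+b(1+a^2-b^2),\\
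N_0(u)&=\big[(u-1)^2-(a+b)^2\big]\big[(u+1)^2-(a-b)^2\big],\\
N(u)&=N_0(u)+8(m-qu),
\end{aligned}\tag{5.2}
$$

and let $\mathbf c(u)=(c_\phi\sin\theta,\ c_\psi\cos\theta,\ 0)$.

**Theorem 1.** *For every CCLP black hole, $N\ge0$ on the real line. A direction belongs to the shadow if and only if*

$$
A(u)+\mathbf c(u)\cdot\mathbf n\ \le\ n_0\sqrt{\Gamma N(u)}\qquad\text{for all }u\in\mathbb R .\tag{5.3}
$$

*Each inequality cuts a round cap out of $S^3$. When $A(u)>0$, the angular radius $\alpha_u<\pi/2$ of this cap is given by*

$$
\tan^2\alpha_u=\frac{8\,\Gamma\,(m-qu)}{A(u)^2}.\tag{5.4}
$$

*Proof.* Suppose first that the black hole is non-extremal.

*Step 1: partial fractions.* From (4.1) and (4.2), $\mathcal R=\Gamma n_0^2X+h$, where

$$
h=\frac{P^2-(B^2+x\mathcal E^2)X}{x}=h_2x^2+h_1x+h_0 .
$$

The coefficients are quadratic forms in $z=(\mathcal E,\mathcal F,B)$:

$$
h_2=2\mathcal E\mathcal F-e_1\mathcal E^2-B^2,\quad h_1=\mathcal F^2+2w\mathcal EB-e_1B^2-e_2\mathcal E^2,\quad h_0=2w\mathcal FB-e_2B^2-w^2\mathcal E^2 .
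$$

We expand $h/X$ over the roots of $X$, as is customary for the radial wave equation in five dimensions [17]. The residue at a root $x_i\ne0$ is $P(x_i)^2/(x_iX'(x_i))$. If $x_1=0$, then $w=0$ and the residue there is $-B^2$. The ordering of the roots fixes the signs:

$$
\frac{\mathcal R}{X}=\Gamma n_0^2+\frac{Z_+^2}{x-x_+}-\frac{Z_1^2}{x-x_1}-\frac{Z_2^2}{x-x_2}.\tag{5.5}
$$

Here the $Z$'s are real linear forms in $z$, and $Z_+=P(x_+)/\sqrt{x_+X'(x_+)}$. Expanding at large $x$ gives

$$
h_2=Z_+^2-Z_1^2-Z_2^2,\qquad h_1-e_1h_2=x_+Z_+^2-x_1Z_1^2-x_2Z_2^2 .\tag{5.6}
$$

Since $h_2$ is nondegenerate, the three forms are independent.

*Step 2: eliminating $x$.* Put $d_i=x_+-x_i$. We claim that (5.1) is equivalent to

$$
Z_1\cos\chi+Z_2\sin\chi-Z_+\le n_0\sqrt{\Gamma d(\chi)}\qquad\text{for all }\chi .\tag{5.7}
$$

By the Lemma, (5.1) is equivalent to (5.7) with $|Z_+|$ in place of $Z_+$. In particular (5.7) implies (5.1). Conversely, if (5.1) holds, then $P$ has no zero in $(x_+,\infty)$ by (4.3). It is positive at large $x$ because $\mathcal E=1-\mathbf v\cdot\mathbf n>0$. So $Z_+\ge0$, and (5.7) follows.

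*Step 3: eliminating the roots.* The vectors $z_u=(2,\ u^2+e_1,\ -2u)$ run through all null lines of $h_2$, except the one reached as $u\to\infty$. By (5.6), the values of $(Z_+,Z_1,Z_2)$ at $z_u$ have the form $\mu\,(1,\cos\chi,\sin\chi)$ with $\mu\neq0$, and $\chi$ covers the circle except for one point.

The number $\mu$ is a positive multiple of $2x_+^2+(u^2+e_1)x_+-2wu$. It is positive for large $u$, and hence for all $u$. Let $h_2(\cdot,\cdot)$ be the bilinear form of $h_2$. Then (5.6) gives

$$
\begin{aligned}
\mu\,(Z_1\cos\chi+Z_2\sin\chi-Z_+)&=-h_2(z_u,z)=-2\mathcal F-(u^2-e_1)\mathcal E-2uB=A+c_\phi L_\phi+c_\psi L_\psi,\\
\mu^2d(\chi)&=h_1(z_u)=(u^2-e_1)^2-8wu-4e_2=N(u).
\end{aligned}
$$

Thus $N>0$, and multiplying (5.7) by $\mu$ gives (5.3). The missing value of $\chi$ follows by continuity.

*Step 4: extremal black holes.* Replace $m$ by $m+\epsilon$ with $\epsilon>0$. The black hole becomes non-extremal, and its horizon tends to $x_+$ from above as $\epsilon\to0$. The potential $\mathcal R$ increases by $2\epsilon(B^2+x\mathcal C)\ge0$, and $N$ increases by $8\epsilon$. So each of (5.1) and (5.3) holds at $m$ exactly when it holds at $m+\epsilon$ for all $\epsilon>0$. The equivalence and the inequality $N\ge0$ carry over.

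*Step 5: the radii.* We have $A\pm c_\phi=(1\mp a)\big[(1\pm a)^2-(u\mp b)^2\big]$, so $A^2-c_\phi^2=\Xi_aN_0$. Likewise $A^2-c_\psi^2=\Xi_bN_0$. Hence $\mathbf c^2=A^2-\Gamma N_0$, that is,

$$
\Gamma N+\mathbf c^2=A^2+8\Gamma(m-qu).\tag{5.8}
$$

Inequality (5.3) says that the scalar product of $(n_0,\mathbf n)$ with $(\sqrt{\Gamma N},-\mathbf c)$ is at least $A$. By (5.8), $\cos\alpha_u=A/\sqrt{A^2+8\Gamma(m-qu)}$. If $A>0$, then $|u|<|ab|+\Xi\le1$, so $m-qu>0$ by (3.1). This gives (5.4). ∎

At a point of the edge of a non-extremal shadow, one of the inequalities (5.7) is saturated, and its $\chi$-derivative vanishes there. The edge therefore lies on the envelope of a one-parameter family of round two-spheres, a canal surface.

**Finite distance.** The same structure holds for an observer of any velocity at $x_O>x_+$ outside a non-extremal black hole, with the light sources beyond $x_O$ as in [12, 18]. The dark directions are those with $p_x>0$ and $\mathcal R\ge0$ on $(x_+,x_O)$. Put

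$$
\tilde x=\frac1{x_O-x},\qquad \tilde x_i=\frac1{x_O-x_i},\qquad \tilde Z_i=\tilde x_iZ_i\qquad(i=+,1,2).
$$

Subtracting from $\mathcal R/X$ its value at $x_O$ reproduces (5.5) in the tilded variables, with $4X(x_O)p_x^2$ in place of $\Gamma n_0^2$. Future-directed rays have $P(x_O)>0$, by (4.3) and continuity from large $x$. Step 2 then gives

$$
\tilde Z_1\cos\chi+\tilde Z_2\sin\chi-\tilde Z_+\le2\sqrt{X(x_O)\,\tilde d(\chi)}\;p_x\qquad\text{for all }\chi .
$$

These conditions are linear in the momentum, so they define round caps in every Lorentz frame.

## 6. Effect of the parameters on the shadow radius

We return to observers at the boundary. Let $\alpha(\theta)$ be the angular radius of the smallest cap that contains the shadow, and define the shadow radius by

$$
R_s(\theta)=\ell\tan\alpha(\theta).
$$

For a static black hole this is the radius in the celestial coordinates $\lim r^2d\phi/dr$ used in [4].

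### 6.1 The static black hole

For $a=b=0$ all the caps are concentric, and Theorem 1 gives

$$
R_s^2=\Phi(m,q):=\min_{|s|<1}\frac{8(m-qs)}{(1-s^2)^2}=\frac{x_p^3}{2(mx_p-q^2)},\qquad x_p=2m+\sqrt{4m^2-3q^2}.\tag{6.1}
$$

The minimum is attained at $s=q/x_p$, and $\sqrt{x_p}$ is the photon sphere radius. The first expression shows that $R_s$ strictly decreases with $|q|$, as observed in [4].

Since $\Phi$ is homogeneous of degree one, $\ell$ cancels when units are restored. So $R_s$ does not depend on $\Lambda$, although the angle $\alpha$ does. The dependence reported in [4] comes from writing $\Lambda$ in place of $\Lambda/6$ in the celestial coordinates.

### 6.2 The rotating black hole

Write the two values $\Xi_a,\Xi_b$ as $\Gamma_0(1\pm\delta)$ with $0\le\delta<1$. Then $\Gamma/\Gamma_0$ is uniformly distributed on $[1-\delta,1+\delta]$. Define

$$
\Gamma_*=\frac{\langle\Gamma^2\rangle}{\langle\Gamma\rangle}=\Gamma_0\Big(1+\frac{\delta^2}{3}\Big)=\frac13\Big(4\Gamma_0-\frac{\Xi^2}{\Gamma_0}\Big).
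$$

This number lies between $\Xi_a$ and $\Xi_b$, and $\Gamma_*\ge\Gamma_0\ge\Xi$.

**Theorem 2.** *For every CCLP black hole, the RN AdS$_5$ solution with the same mass $M$ and charge $Q$ has a horizon. Let $R_{\rm RN}=\sqrt{\Phi(m_0,q_0)}$ be its shadow radius. Then, at every inclination,*

$$
R_s(\theta)^2\ \le\ \frac{\Gamma(\theta)}{\Gamma_*}\,R_{\rm RN}^2 ,\tag{6.2}
$$

*with equality only if $a=b=0$.*

*Proof.* Substitute $u=-ab+\Xi s$, so that $A=\Xi^2(1-s^2)$ and $m-qu=m+abq-\Xi qs$. Using (2.2) and $1-\Gamma_0=(a^2+b^2)/2$, we find

$$
m_0-\frac{\Gamma_*(m+abq)}{\Xi^4}=\frac{m(a^2+b^2)+2abq}{6\,\Gamma_0\,\Xi^2}.
$$

By (3.1) the right side is positive unless $a=b=0$. If $qs\ge0$, we also have $\Gamma_*\Xi\,qs/\Xi^4\ge q_0s$, because $\Gamma_*\ge\Xi$. Therefore

$$
\frac{\Gamma_*(m-qu)}{\Xi^4}\ \le\ m_0-q_0s\qquad\text{whenever }qs\ge0,\tag{6.3}
$$

and the inequality is strict unless $a=b=0$.

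We first show that the static horizon function $X_{\rm RN}=x^3+x^2-2m_0x+q_0^2$ has a positive root. If $q=0$, this follows from $m_0>0$.

If $q\ne0$, apply (5.8) at an inclination where $\Gamma=\Gamma_*$. Since $N\ge0$, its left side is nonnegative, and (6.3) gives

$$
(1-s^2)^2+8(m_0-q_0s)\ge0\qquad\text{for }qs\ge0 .
$$

Let $x_e>0$ solve $x_e^2(1+2x_e)=q_0^2$, and take $s=q_0/x_e$. The inequality becomes $m_0\ge x_e+\tfrac32x_e^2$. Hence $X_{\rm RN}(x_e)=2x_e(x_e+\tfrac32x_e^2-m_0)\le0$, and a positive root exists.

Now let $s$ be the minimizer in $\Phi(m_0,q_0)$. It satisfies $|s|<1$ and $qs\ge0$. By Theorem 1 the shadow lies in the corresponding cap, so (5.4) and (6.3) give

$$
R_s^2\le\frac{8\Gamma(m-qu)}{\Xi^4(1-s^2)^2}\le\frac{\Gamma}{\Gamma_*}\,\frac{8(m_0-q_0s)}{(1-s^2)^2}=\frac{\Gamma}{\Gamma_*}R_{\rm RN}^2 .\qquad∎
$$

**Corollary 1.** *For every CCLP black hole:*

1. *$\langle R_s^6\rangle\le R_{\rm RN}^6$, with equality only if $a=b=0$.*
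2. *$R_s\le R_{\rm RN}$ on at least half of the boundary sphere, and on all of it if $|a|=|b|$.*
3. *$R_s<\sqrt{3/2}\,R_{\rm RN}$ at every inclination, and no smaller constant works for all CCLP black holes.*

*Proof.* The first claim follows from $\langle\Gamma^3\rangle=\Gamma_0^3(1+\delta^2)\le\Gamma_*^3$. The second holds because $\Gamma\le\Gamma_0\le\Gamma_*$ on half of the sphere, and $\Gamma=\Gamma_*$ everywhere if $\delta=0$. For the third,

$$
\frac{\Gamma}{\Gamma_*}\le\frac{1+\delta}{1+\delta^2/3}<\frac32,
$$

where the last step is equivalent to $(1-\delta)^2>0$.

To prove optimality, take $b=q=0$ and $\theta=0$. A horizon exists when $2m>a^2$. Here $\Gamma=1$, $A=\Xi_a-u^2$, $\mathbf c=(0,2au,0)$ and $N=A^2+8m-4a^2u^2$. For directions with $\mathbf c\cdot\mathbf n=0$, condition (5.3) reduces to

$$
\frac{\mathbf n^2}{n_0^2}\le\frac{8m-4a^2u^2}{(\Xi_a-u^2)^2}\qquad\text{for all }u^2<\Xi_a .
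$$

In this range $8m-4a^2u^2\ge8m(1-u^2)\ge8m(1-u^2/\Xi_a)^2$, so the minimum is at $u=0$. The shadow therefore contains diametrically opposite points of the rim of the cap $u=0$, and $R_s^2=8m/\Xi_a^2$. On the other hand, $R_{\rm RN}^2=8m_0=8m(3-a^2)/(3\Xi_a^2)$. Thus

$$
\frac{R_s(0)^2}{R_{\rm RN}^2}=\frac{3}{3-a^2},\tag{6.4}
$$

which tends to $3/2$ as $|a|\to1$. ∎

Equation (6.4) shows that a singly spinning Kerr–AdS$_5$ black hole, seen face-on, has a wider shadow than the static black hole of equal mass. The inequality $R_s\le R_{\rm RN}$ thus fails for some observers in AdS, although it holds on average. It holds for all observers when $\Lambda=0$.

**Corollary 2.** *Let $\Lambda=0$, and let $\mathbf y=\mathbf p/E$ be the impact parameter. For every $|s|<1$ the shadow lies in the ball*

$$
|\mathbf y+\mathbf d(s)|^2\le\frac{8(m-qs)}{(1-s^2)^2},\tag{6.5}
$$

*where*

$$
\mathbf d(s)=\frac{\big([a(1+s^2)+2bs]\sin\theta,\ [b(1+s^2)+2as]\cos\theta,\ 0\big)}{1-s^2}.
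$$

*In particular, for all spins and inclinations it fits inside a translate of the RN shadow of the same mass and charge.*

*Proof.* Restore $\ell$ by $(a,b)\to(a,b)/\ell$, $(m,q,x)\to(m,q,x)/\ell^2$ and $\mathbf n=\mathbf y/\ell$. As $\ell\to\infty$, the rescaled $\mathcal R$ converges coefficientwise to the flat radial potential, which is a monic cubic.

Let $\mathbf y$ lie in the flat shadow, and replace $m$ by $m+\epsilon$. As in Step 4, and by (4.3), the potential is now strictly positive on $[x_+,\infty)$, where the new $x_+$ is a simple root. This property persists for large $\ell$, so (5.3) holds there.

Divide (5.3) by $A$, use (5.8), and expand to order $\ell^{-2}$ at $u=s$. Letting $\ell\to\infty$ and then $\epsilon\to0$ gives (6.5). In this limit $m_0=m$ and $q_0=q$, so the smallest of the radii in (6.5) is $R_{\rm RN}$. ∎

## 7. Shadow in the presence of a plasma medium

Light in a cold plasma obeys $g^{\mu\nu}p_\mu p_\nu+\omega_p^2=0$. Following [19], we take the separable profile $\omega_p^2=f(x)/\rho^2$. We assume $f\ge0$ and $f\to0$ at infinity, so that the observer is in vacuum. By (4.1), the radial potential becomes $\mathcal R-fX/E^2$, where $\mathcal R$ is normalized as before.

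Let $\mathcal S_f$ be the set of directions for which this potential is nonnegative on $(x_+,\infty)$. It contains every direction whose ray reaches the horizon. Clearly

$$
f_1\le f_2\quad\Longrightarrow\quad \mathcal S_{f_2}\subseteq\mathcal S_{f_1}\subseteq\mathcal S_0 .\tag{7.1}
$$

Hence **all the upper bounds of section 6 hold in such a plasma**, at every frequency, with $R_{\rm RN}$ the vacuum radius.

Moreover, $P>0$ on $\mathcal S_f$ by Step 2, so $\mathcal S_f$ is defined by

$$
P(x)\ge\sqrt{X\,\big(B^2+x\,\mathcal C+xf/E^2\big)}\qquad\text{for all }x>x_+ .
$$

The left side is affine in $\mathbf n$. The right side is convex in $\mathbf n$, because $\mathcal C$ is a nonnegative quadratic form in $(1,\mathbf n)$. So the shadow is a convex set in the variables $\mathbf n$, with or without plasma.

The static model of [4], with squared refractive index $1-k/r$ and $0\le k<r_+$, is a special case. It gives

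$$
\sin^2\alpha=\min_{r>r_+}\frac{r^2\,(1-k/r)}{1-2m/r^2+q^2/r^4+r^2},
$$

which decreases with $k$. This agrees with the known behavior for $\Lambda=0$ [20]. The opposite trend reported in [4] rests on a photon sphere equation that does not reduce to the vacuum one at $k=0$.

## 8. Cross-section and energy emission rate

In geometric optics, the energy emission rate is estimated from a thermal factor and a limiting cross-section $\sigma_{lim}$ [2, 4]. Let $\sigma_{lim}(\theta)$ be the Euclidean volume of the shadow in the impact parameters $\ell\,\mathbf n$. Its average is proportional to the Liouville flux of rays that connect the horizon to the boundary. Let $\Omega(\theta)$ be the solid angle of the shadow on $S^3$.

**Corollary 3.** *Let $\ell\tan\alpha_{\rm RN}=R_{\rm RN}$. In vacuum, and in the plasmas of section 7,*

$$
\langle\sigma_{lim}\rangle\le\frac{4\pi}{3}\ell^3\sin^3\alpha_{\rm RN},\qquad \langle\Omega\rangle\le\pi\,(2\alpha_{\rm RN}-\sin2\alpha_{\rm RN}).
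$$

*The right sides are the vacuum RN AdS$_5$ values at the same $M$ and $Q$. Both inequalities are strict unless $a=b=0$.*

*Proof.* A cap of radius $\alpha<\pi/2$ has solid angle $\pi(2\alpha-\sin2\alpha)$. It lies in a ball of radius $\sin\alpha$ in $\mathbb R^4$, so its projection to $\mathbf n$-space has volume at most $\frac{4\pi}3\sin^3\alpha$.

As functions of $\tan^3\alpha$, these two quantities have derivatives $\frac{4\pi}{3}\cos^4\alpha$ and $\frac{4\pi}{3}\cos^5\alpha$. Both are therefore increasing and concave. Corollary 1 gives $\langle R_s^3\rangle\le\langle R_s^6\rangle^{1/2}\le R_{\rm RN}^3$, strictly unless $a=b=0$. Jensen's inequality completes the proof. ∎

The same estimate bounds the average of $4\pi R_s^3/3$, the cross-section adopted in [4]. These statements concern the geometric factor only. The thermal factor also depends on the temperature and angular velocities of the horizon.

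## 9. Conclusion

The shadow of the charged rotating AdS$_5$ black hole is an intersection of round caps, given by the polynomials (5.2) without solving for the horizon or for any photon orbit. This description leads to a sharp comparison at fixed conserved mass and charge. The static black hole is the unique maximizer of the mean shadow radius, solid angle and cross-section in the CCLP family. An individual observer can see a wider shadow, but never by a factor of $\sqrt{3/2}$ or more, and not at all when $\Lambda=0$ or $|a|=|b|$. A plasma of the form considered in section 7 can only shrink the shadow.

For $\Lambda<0$ and $|a|\ne|b|$ we have not decided whether the volume bounds of Corollary 3 hold for every observer separately. Extending the comparison to the three unequal charges of [12] also remains open.
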